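\documentclass{article}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\mat}{\mathsf{mat}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}

\title{Chromatic Clustering with Many Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\em chromatic} $k$-median and $k$-means, points of the same color must be served by different centers. The approximation algorithms known for these problems take time exponential in $k$. We give polynomial-time algorithms. If each color has at most $q$ points, the ratio is $O(\log 2q)$ for $k$-median and $O(\min\{q^2,\log^2 2k\})$ for $k$-means. With $(1+\varepsilon)k$ centers, both ratios depend on $\varepsilon$ alone. We also obtain a constant ratio under arbitrary must-link and cannot-link constraints whose connected components have bounded size. A constant ratio with exactly $k$ centers and unbounded $q$ remains open.
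\end{abstract}

\section{Introduction}

In the $k$-median and $k$-means problems we choose $k$ centers and pay the sum of the distances, or of the squared distances, from the points to their centers. Ordinarily each point goes to its nearest center. This is no longer possible once we know that certain points belong to different clusters. The simplest form of such knowledge is a coloring in which no cluster may contain two points of the same color. The resulting problem is called {\em chromatic clustering}~\cite{DX12,DX15}.

For example, suppose that we want to group the faces in a photo collection by person. Two faces in one photo belong to two people, so each photo is a color. The number $k$ of people may be very large, while the number $q$ of faces in any one photo is small. We would like a running time polynomial in $k$ and an approximation ratio that does not grow with $k$.

\paragraph{Cannot-link constraints and other related work.}
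Must-link (ML) and cannot-link (CL) constraints were introduced by Wagstaff and Cardie~\cite{WC00}. General CL constraints encode graph coloring~\cite{DR07}. Chromatic clustering is the case in which they form disjoint cliques.

The maximum-radius objective is well understood. Li, Yi and Zhang~\cite{LYZ10} gave an optimal $2$-approximation when clusters have distinct colors and a minimum size. Factor $2$ is also known for $k$-center with disjoint CL sets~\cite{Guo24,Jia26}.

For the sum objectives, there are $(1+\varepsilon)$-approximations in Euclidean space~\cite{DX15,BJK18} and constant approximations in general metrics~\cite{GJK20}. All of them take time exponential in $k$. If the points of each color coincide, the problem is fault-tolerant $k$-median, which has a polynomial-time constant approximation~\cite{HHLLS16}. We know of no published polynomial-time guarantee for the general problem when $k$ is part of the input. For the median, a tree embedding would give $O(\log k)$, and we regard this as the baseline. That route is not available for squared distances.

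\paragraph{Our results.}
Points and facilities lie in a common metric $d$, and several of them may share a location.

\begin{definition}[Chromatic clustering]
We are given colored points $P$, facilities $F$, an integer $k\le|F|$ and $p\in\{1,2\}$. Each color has at most $q\le k$ points. Open $k$ facilities and assign every point to one of them, so that points of the same color get different facilities. The goal is to minimize the sum of the $p$-th powers of the assignment distances.
\end{definition}

The cases $p=1$ and $p=2$ are $k$-median and $k$-means. If centers may be placed anywhere, let $F$ contain $k$ copies of each point. This loses a factor of at most $2^p$, since we can move each center to the nearest point of its cluster. We prove the following ratios.

\begin{center}
\begin{tabular}{lcc}
centers opened & $k$-median & $k$-means\\ \hline
$k$ & $O(\log 2q)$ & $O(\min\{q^2,\log^2 2k\})$\\
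$(1+\varepsilon)k$ & $O(\log(2/\varepsilon))$ & $O(\log^2(2/\varepsilon))$
\end{tabular}
\end{center}

Section~\ref{sec:log} gives the second row and the bound in terms of $k$. Section~\ref{sec:small} gives the bounds in terms of $q$. Thus both problems have polynomial-time constant approximations whenever the color classes have bounded size. For unbounded $q$ and exactly $k$ centers we fall short of a constant.

Section~\ref{sec:general} treats ML and CL constraints that overlap arbitrarily. If their connected components have at most $q$ points, we obtain a $q^{O(1)}$-approximation in $2^{O(q)}\mathrm{poly}(n)$ time, where $n$ is the input size. The exponential dependence is necessary under the Exponential Time Hypothesis (ETH).

One of our steps resembles the key lemma of Li, Yi and Zhang~\cite[Lemma 2]{LYZ10}. They check the cardinality requirement and the color requirement separately. They then meet both at once by repairing each color along alternating paths, which never take a center out of use. In our setting, one matching selects $k$ centers, and every color can then be repaired along alternating paths without leaving the selected set.

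Several other ingredients are known. The matching facts in Lemmas~\ref{lem:nested} and~\ref{lem:marginal} appear in~\cite{KP93,KMV94} and~\cite{Sha62}, and we include their short proofs. Section~\ref{sec:log} follows the local search of~\cite{KPR00} and the reverse greedy algorithm of~\cite{CKY06}, both designed for ordinary $k$-median. Section~\ref{sec:small} uses the filtering of~\cite{CGTS02}, rounding over two laminar families as in~\cite{HHLLS16}, and the random partitions of~\cite{CKR05,FRT04}, made local in the spirit of~\cite{ABN07}.

\section{A Logarithmic Approximation}
\label{sec:log}

We begin with notation. Let $A$ and $S$ be multisets of locations with $|A|\le|S|$. A {\em matching of $A$ into $S$} is an injection $\mu:A\to S$. Its cost is $\sum_{a\in A}d(a,\mu(a))^p$, and $\mat(A,S)$ is the least such cost. Once the centers are fixed, the color classes $C$ do not interact. For $|S|\ge q$ we therefore put
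\[
\cost(S)=\sum_C\mat(C,S),\qquad \val(S)=\cost(S)^{1/p}.
\]
Both are computable in polynomial time. Let $S^*$ be an optimal set of $k$ facilities, and let $\opt=\val(S^*)$.

In ordinary $k$-median, a large solution $S$ is reduced to $k$ centers by keeping the center of $S$ nearest to each center of $S^*$. Here two centers of $S^*$ may need different replacements, and which pairs do so depends on the color. It turns out that a single minimum-cost matching serves all colors.

The algorithm takes an integer $z$ with $0\le z\le k$ and opens at most $k+z$ centers.

\paragraph{Algorithm 1.}
\begin{enumerate}
\item If $|F|\le2k$, let $S=F$. Otherwise start from any $2k$ facilities. While $\cost(S)>0$ and swapping one facility for another multiplies the cost by at most $1-\frac1{3k}$, make such a swap.
\item While $|S|>k+z$, delete the center whose removal increases the cost the least.
\end{enumerate}

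The first two lemmas give the reduction to $k$ centers.

\begin{lemma}\label{lem:nested}
Let $\mu$ be a minimum-cost matching of $Z$ into $S$. For every $A\subseteq Z$, some minimum-cost matching of $A$ into $S$ uses only centers in $\mu(Z)$.
\end{lemma}
\begin{proof}
Among the minimum-cost matchings of $A$ into $S$, choose $\nu$ with the fewest edges outside $\mu$. Suppose that $\nu$ uses a center $s\notin\mu(Z)$. The component of $s$ in the symmetric difference $\mu\triangle\nu$ is a path that starts with an edge of $\nu$. It enters each of its vertices in $Z$ by an edge of $\nu$. It also leaves each of them by an edge of $\mu$, because $\mu$ covers $Z$. Hence it ends at a center that $\nu$ does not use.

Exchange the edges of $\mu$ and $\nu$ on this path. We obtain a matching of $Z$ and a matching of $A$ whose costs have the same sum as before, so both are optimal. The new matching of $A$ has fewer edges outside $\mu$, a contradiction.
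\end{proof}

\begin{lemma}\label{lem:project}
Let $Z$ be a multiset of $k$ locations and let $S\subseteq F$ with $|S|\ge k$. Let $T$ be the image of a minimum-cost matching of $Z$ into $S$. Then $|T|=k$ and
\[
\val(T)\le\val(S)+2\val(Z).
\]
\end{lemma}
\begin{proof}
Let $\phi$ and $\psi$ be optimal assignments of the points to $Z$ and to $S$. For a color class $C$, the map $\phi(j)\mapsto\psi(j)$, $j\in C$, matches $\phi(C)$ into $S$. By Lemma~\ref{lem:nested}, some matching $\nu_C$ of $\phi(C)$ into $T$ costs no more. Assign $j\in C$ to $\nu_C(\phi(j))$. This is injective on each color. Minkowski's inequality, applied twice, gives
\[
\val(T)\le\val(Z)+\Big(\sum_{j\in P}d(\phi(j),\psi(j))^p\Big)^{1/p}\le2\val(Z)+\val(S).\qedhere
\]
\end{proof}

Next we compare a large change of the center set with changes of one center.

\begin{lemma}\label{lem:marginal}
If $T\subseteq S$ and $|T|\ge q$, then
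\begin{align*}
\sum_{s\in S\setminus T}\big(\cost(S-s)-\cost(S)\big)&\le\cost(T)-\cost(S)\\
&\le\sum_{s\in S\setminus T}\big(\cost(T)-\cost(T+s)\big).
\end{align*}
\end{lemma}
\begin{proof}
It suffices to consider one color $C$. Let $\mu$ and $\nu$ be optimal matchings of $C$ into $S$ and into $T$. Each component $Q$ of $\mu\triangle\nu$ is a cycle, or a path from a center used only by $\mu$ to a center used only by $\nu$. Let $g(Q)$ be the cost of its $\nu$-edges minus the cost of its $\mu$-edges. These numbers sum to $\mat(C,T)-\mat(C,S)$.

Optimality of $\mu$ gives $g(Q)\ge0$. If all centers of $Q$ lie in $T$, optimality of $\nu$ gives $g(Q)=0$. Every other component is a path $Q_s$ with exactly one center $s\notin T$, at its end. Switching $\mu$ along $Q_s$ gives a matching into $S-s$, and switching $\nu$ gives a matching into $T+s$. So
\[
\mat(C,S-s)-\mat(C,S)\le g(Q_s)\le\mat(C,T)-\mat(C,T+s).
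\]
If $\mu$ does not use $s\in S\setminus T$, the same holds with $0$ in the middle. Now sum over $s$.
\end{proof}

\begin{lemma}\label{lem:delete}
If $S\subseteq F$ has $k+e$ centers, $e\ge1$, and $X=\val(S)$, then some $s\in S$ satisfies
\[
\cost(S-s)\le X^p+\frac{(X+2\opt)^p-X^p}{e}.
\]
\end{lemma}
\begin{proof}
Take $T$ from Lemma~\ref{lem:project} with $Z=S^*$, and average the first inequality of Lemma~\ref{lem:marginal} over the $e$ centers of $S\setminus T$.
\end{proof}

\begin{lemma}\label{lem:phase}
Step 1 takes polynomial time and ends with $\val(S)\le10\opt$.
\end{lemma}
\begin{proof}
The cost falls by a constant factor every $O(k)$ swaps, so the number of swaps is polynomial in the input size. If $S=F$, then $\val(S)\le\opt$.

Otherwise suppose that $X=\val(S)>10\opt$. Apply the second inequality of Lemma~\ref{lem:marginal} to $S\subseteq S\cup S^*$. Adding some $o\in S^*\setminus S$ lowers the cost by at least $(X^p-\opt^p)/k\ge0.9X^p/k$. Since $\val(S+o)\le X$, Lemma~\ref{lem:delete} with $e=k+1$ gives a deletion from $S+o$ that raises the cost by at most
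\[
\frac{(X+2\opt)^p-X^p}{k}\le\frac{0.44X^p}{k}.
\]
The net decrease exceeds $X^p/(3k)$, so Step 1 has not ended.
\end{proof}

Now consider a deletion in Step 2, made when $|S|=k+e$, and let $M=\max\{\val(S),\opt\}$. By Lemma~\ref{lem:delete}, the new cost is at most $M+2\opt/e$ if $p=1$, and at most $M^2+8M\opt/e$ if $p=2$. In both cases the new value is at most $M+4\opt/e$. Summing over $e$ proves our first result.

\begin{theorem}\label{thm:log}
Algorithm 1 runs in polynomial time and returns a set $S$ of at most $k+z$ centers with
\[
\cost(S)\le\Big(10+4\sum_{e=z+1}^{k}\frac1e\Big)^p\cost(S^*).
\]
The ratio is $O(\log^p2k)$ for $z=0$, and $O(\log^p(2/\varepsilon))$ for $z=\lfloor\varepsilon k\rfloor$ with $0<\varepsilon\le1$.
\end{theorem}

\section{A Ratio Independent of $k$}
\label{sec:small}

A point with $q$ centers nearby can always be served by one of them, whatever the rest of its color does. So the color constraint matters only at scales where a point sees few centers. We enforce a cardinality requirement and a color requirement separately, a split that loosely resembles the one in~\cite{LYZ10}. The first gives each point a reserve of $q$ centers. The second is handled by a tree that needs to be accurate only on neighborhoods of $O(q)$ sites. Lemma~\ref{lem:project} lets us place the centers at arbitrary locations and move them to distinct facilities at the end.

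\subsection{The algorithm}

We use the following relaxation.
\begin{align*}
\text{minimize}\quad&\textstyle\sum_{i\in F}\sum_{j\in P}x_{ij}\,d(i,j)^p\\
\text{subject to}\quad&\textstyle\sum_ix_{ij}=1&&\text{for every point }j,\\
&\textstyle\sum_{j\in C}x_{ij}\le y_i&&\text{for every facility $i$ and color }C,\\
&\textstyle\sum_iy_i=k,\quad x\ge0,\quad0\le y\le1.
\end{align*}
Let $(x,y)$ be optimal and define $a_j\ge0$ by $a_j^p=\sum_ix_{ij}d(i,j)^p$. Then $\sum_ja_j^p\le\cost(S^*)$.

\paragraph{Algorithm 2.}
\begin{enumerate}
\item {\em Sites.} Scan the points in nondecreasing order of $a_j$. Make $j$ a site if no earlier site is within distance $4a_j$ of it. Let $N$ be the set of sites. Map every point and facility $v$ to a nearest site $\sigma(v)$. For $K\subseteq N$, let $m(K)$ be the sum of $y_i$ over the facilities with $\sigma(i)\in K$.

\item {\em Reserves.} For $u\in N$, let $Q(u)$ be its $2q$ nearest sites, including $u$. Let $\rho(u)$ be the distance from $u$ to the farthest of them. Scan the sites in nondecreasing order of $\rho$, and declare $Q(u)$ a {\em reserve} if it is disjoint from all earlier reserves. If $|N|<2q$, set $\rho=\infty$ and create no reserves.

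\item {\em Hierarchy.} Construct an admissible hierarchy on $N$, as defined below.

\item {\em Rounding.} Choose a random multiset $Z$ of sites. Writing $Z(K)$ for the number of its elements in $K$, we require
\begin{equation}\label{eq:round}
Z(K)\in\{\lfloor m(K)\rfloor,\lceil m(K)\rceil\}\quad\text{and}\quad\E Z(K)=m(K)
\end{equation}
for every cluster $K$ of the hierarchy and every reserve $K$.

\item Return the image of a minimum-cost matching of $Z$ into $F$.
\end{enumerate}

A {\em hierarchy} consists of scales $R_h=2^{h+\theta}$, for $h\in\mathbb Z$ and a fixed $\theta\in[0,1)$, and partitions $\calP_h$ of $N$ into {\em clusters}. Each $\calP_h$ refines $\calP_{h+1}$. It consists of singletons for all small $h$ and equals $\{N\}$ for all large $h$. The hierarchy is {\em admissible} if, whenever $u\in K\in\calP_h$,
\[
\mathrm{diam}(K)\le R_h\quad\text{or}\quad\rho(u)\le R_h.
\]
Let $\tau(u,v)$ be the sum of $R_h^p$ over the levels $h$ at which $\calP_h$ separates $u$ and $v$.

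Step 4 can be carried out in polynomial time. The clusters form one laminar family and the reserves form another. The incidence matrix of the union of two laminar families is totally unimodular~\cite[Chapter 41]{Sch03}. So the polytope given by the floor and ceiling bounds in \eqref{eq:round} is integral. We write $m$ as a convex combination of polynomially many of its vertices and sample one. Since $N$ is a cluster, $|Z|=k$.

\subsection{Analysis of the algorithm}

We first check what the sites and reserves provide.

\begin{lemma}\label{lem:sites}
For every point $j$ and facility $i$,
\[
d(j,\sigma(j))\le4a_j\quad\text{and}\quad d(\sigma(j),\sigma(i))\le2d(i,j)+8a_j.
\]
For every site $u$, at least $q$ elements of $Z$ lie within distance $3\rho(u)$ of $u$.
\end{lemma}
\begin{proof}
The first bound holds by construction. It implies $d(i,\sigma(i))\le d(i,j)+4a_j$, and the second bound follows by the triangle inequality.

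The last claim is trivial if $\rho=\infty$. Otherwise, by Markov's inequality, the facilities within distance $2a_u$ of a site $u$ have $y$-weight at least $1/2$. Every other site is at distance more than $4a_u$ from $u$, so these facilities are mapped to $u$. Thus each reserve $K$ has $m(K)\ge q$, and so $Z(K)\ge q$. Finally, $Q(u)$ meets a reserve $Q(v)$ with $\rho(v)\le\rho(u)$. All of $Q(v)$ lies within $\rho(u)+2\rho(v)\le3\rho(u)$ of $u$.
\end{proof}

The next lemma combines the two requirements.

\begin{lemma}\label{lem:tree}
For every admissible hierarchy,
\[
\E\,\cost(Z)=O\Big(\sum_ja_j^p+\sum_{i,j}x_{ij}\,\tau(\sigma(j),\sigma(i))\Big).
\]
\end{lemma}
\begin{proof}
Fix a color $C$, and regard each $j\in C$ as located at $\sigma(j)$. First match as many points as possible to centers of $Z$ at their own sites. Then go up the hierarchy. In each cluster, match as many of the remaining points as possible to unused centers of that cluster. Every point is eventually matched, since $k\ge q$. Put $R(j)=0$ if $j$ is matched at its own site, and $R(j)=R_h$ if it is matched later, at level $h$.

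Release every point with $\rho(\sigma(j))\le R(j)$. By admissibility, each point that is not released has its center within $R(j)$ of $\sigma(j)$. Reassign the released points one at a time. Each has $q$ centers within $3R(j)$ of its site, and the rest of $C$ occupies at most $q-1$ of them. So there is a legal assignment in which every $j$ travels at most $4a_j+3R(j)$.

It remains to bound $R(j)$. Let $c(K)$ be the number of points of $C$ with $\sigma(j)\in K$. After level $h$, exactly $(c(K)-Z(K))_+$ points of the cluster $K\in\calP_h$ are unmatched. The function $t\mapsto(c(K)-t)_+$ is linear between consecutive integers. By \eqref{eq:round} and the LP constraints,
\[
\E\,(c(K)-Z(K))_+=(c(K)-m(K))_+\le\sum_{j\in C:\,\sigma(j)\in K}\ \sum_{i:\,\sigma(i)\notin K}x_{ij}.
\]
A point with $R(j)=R_{h+1}$ is unmatched after level $h$. Therefore
\begin{align*}
\E\sum_{j\in C}R(j)^p&\le2^p\sum_hR_h^p\sum_{K\in\calP_h}\E\,(c(K)-Z(K))_+\\
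&\le2^p\sum_{j\in C}\sum_ix_{ij}\,\tau(\sigma(j),\sigma(i)).
\end{align*}
Summing over the colors finishes the proof.
\end{proof}

We give two hierarchies. Both are computable in polynomial time, since only polynomially many levels are nontrivial.

\begin{lemma}\label{lem:det}
There is an admissible hierarchy with $\tau(u,v)\le2(2q\,d(u,v))^p$ for all sites $u,v$.
\end{lemma}
\begin{proof}
Take $\theta=0$. Let $\calP_h$ consist of the components of the graph that joins sites at distance at most $R_h/(2q)$. A component with fewer than $2q$ sites has diameter at most $R_h$. In any other component, each site reaches $2q$ sites in fewer than $2q$ steps, so it has $\rho\le R_h$. The sites $u,v$ are separated only when $R_h<2q\,d(u,v)$, and the bound follows by summing a geometric series.
\end{proof}

\begin{lemma}\label{lem:rand}
For $p=1$ there is a random admissible hierarchy with $\E\,\tau(u,v)=O(\log2q)\,d(u,v)$ for all sites $u,v$.
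\end{lemma}
\begin{proof}
Choose $\theta$ uniformly and, independently, a uniformly random order of $N$. At level $h$, put all sites with $\rho\le R_h$ into one class. Label every other site $u$ by the first site in the order that is within $R_h/4$ of $u$, and let sites with equal labels form a class. Let $\calP_h$ be the common refinement of these partitions over all levels $h'\ge h$. The hierarchy is admissible, because a labeled class has diameter at most $R_h/2$.

Call $h$ a {\em cut level} if $u$ and $v$ lie in different classes at level $h$. Then $\tau(u,v)$ is at most twice the sum of $R_h$ over the cut levels. For any interval $J\subseteq[0,\infty)$,
\begin{equation}\label{eq:interval}
\E\sum_hR_h\,\mathbf1[R_h\in J]=\int_{-\infty}^{\infty}2^t\,\mathbf1[2^t\in J]\,dt=\frac{|J|}{\ln2}.
\end{equation}

There are two kinds of cut level. In the first, exactly one of $\rho(u),\rho(v)$ is at most $R_h$. As $|\rho(u)-\rho(v)|\le d(u,v)$, these levels contribute at most $d(u,v)/\ln2$ in expectation.

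In the second kind, both exceed $R_h$. List the sites as $w_1,w_2,\dots$ by nondecreasing distance from $\{u,v\}$. Let $w_s$ be the first site in the random order that is within $R_h/4$ of $u$ or $v$. Three facts hold.
\begin{itemize}
\item It is within $R_h/4$ of only one of them. So $R_h$ lies in an interval $J_s$ of length at most $4d(u,v)$ that does not depend on the random choices.
\item It precedes $w_1,\dots,w_{s-1}$ in the random order. This event has probability $1/s$ and is independent of $\theta$.
\item We have $s<4q$, because fewer than $2q$ sites lie within $R_h$ of $u$, and likewise for $v$.
\end{itemize}
By \eqref{eq:interval}, these levels contribute at most $\sum_{s<4q}4d(u,v)/(s\ln2)$.
\end{proof}

By Lemma~\ref{lem:sites}, $\sum_{i,j}x_{ij}d(\sigma(j),\sigma(i))^p=O(\cost(S^*))$. Lemma~\ref{lem:tree} and either hierarchy now bound $\E\,\cost(Z)$. By Lemma~\ref{lem:project} with $S=F$, Step 5 returns $k$ distinct facilities of value at most $\opt+2\val(Z)$. With the first hierarchy we can try every vertex in the convex combination of Step 4, so no randomness is needed.

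\begin{theorem}\label{thm:small}
Chromatic clustering with exactly $k$ centers has a deterministic polynomial-time $O(q^p)$-approximation. Chromatic $k$-median has a randomized polynomial-time algorithm with expected ratio $O(\log2q)$.
\end{theorem}

\section{Dealing with General Constraints}
\label{sec:general}

We now allow arbitrary ML and CL pairs. An assignment is {\em legal} if it gives the same facility to the two points of each ML pair and different facilities to those of each CL pair. We assume that a legal assignment to $k$ facilities exists. The {\em components} of the instance are those of the graph formed by all the pairs.

\subsection{The lower bound}

Some bound on the components is necessary, by the connection with coloring in~\cite{DR07}. Take a graph on $q$ vertices, put all vertices at one location, and make every edge a CL pair. Place three facilities at this location and $q$ more at distance $1$, and let $k=q+3$. The instance is feasible, and its optimum is $0$ exactly when the graph is $3$-colorable. Under ETH, $3$-colorability cannot be decided in time $2^{o(q)}$~\cite{IPZ01}. So no finite ratio is achievable in time $2^{o(q)}\mathrm{poly}(n)$.

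\subsection{A constant approximation}

Suppose that every component has at most $q$ points. We replace each component $X$ by fewer than $2q$ color classes.

Let $\lambda_X$ be the largest distance between the two points of an ML pair in $X$, or $0$ if there is no such pair. A {\em $t$-piece} is a connected component of the graph on $X$ that joins points at distance at most $t$. The $t$-pieces for all $t\ge\lambda_X$ form a laminar family $\calT_X$ of fewer than $2q$ sets, and none of them splits an ML pair.

For $T\in\calT_X$, let $\chi(T)$ be the least number of parts in a partition of $T$ that respects the constraints inside $T$. Dynamic programming over subsets finds such a partition in time $2^{O(q)}$. We have $\chi(T)\le\min\{q,k\}$. Also, $\chi(T)$ is at least $\chi(T')$ for each child $T'$ of $T$, and at most the sum of these numbers.

Define a multiset $K_T$ of $\chi(T)$ points of $T$, from the bottom up. If $T$ is minimal, take $\chi(T)$ copies of any of its points. Otherwise take any $\chi(T)$ elements from the union of its children's multisets. The chromatic instance has a fresh copy of each $K_T$ as a color class.

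\begin{lemma}\label{lem:pieces}
Let $S\subseteq F$.
\begin{enumerate}
\item If $X$ has a legal assignment to $S$ with all distances at most $\beta$, then every $K_T$ can be matched into $S$ with all distances at most $2q\beta$.
\item Given matchings of all the $K_T$ into $S$ with all distances at most $b$, we can find a legal assignment of $X$ to $S$ with all distances at most $2q\max\{b,\lambda_X/2\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For part 1, note that $2\beta\ge\lambda_X$, and let $T_1,\dots,T_r$ be the $2\beta$-pieces. The assignment uses disjoint sets of centers for different pieces. It uses at least $\chi(T_a)$ centers for $T_a$, and each of them is within $\beta+2(q-1)\beta$ of every point of $T_a$. So it suffices to show that $K_T$ has at most $\chi(T_a)$ elements in each $T_a$. If $T\subseteq T_a$, this holds because $\chi(T)\le\chi(T_a)$. If $T\supseteq T_a$, these elements form a sub-multiset of $K_{T_a}$ by construction. In the remaining case $T$ and $T_a$ are disjoint.

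For part 2, let $t=\max\{2b,\lambda_X\}$ and consider the $t$-pieces $T_a$. The matching of $K_{T_a}$ supplies $\chi(T_a)$ centers within $b$ of $T_a$. Different pieces are more than $2b$ apart, so they receive disjoint sets of centers. Give one center to each part of an optimal partition of $T_a$. The resulting assignment is legal, and its distances are at most $b+(q-1)t$.
\end{proof}

Let $\Gamma$ be the optimal constrained cost. If $\beta_X$ is the largest distance within $X$ in an optimal assignment, then $\sum_X(\lambda_X/2)^p\le\sum_X\beta_X^p\le\Gamma$. By part 1, the chromatic optimum is at most $2q^2(2q)^p\Gamma$. Theorem~\ref{thm:small} gives a chromatic solution of cost $\Gamma'\le q^{O(1)}\Gamma$, where we may assume $q\ge2$. Part 2 turns it into a legal solution of cost at most $q(2q)^p(\Gamma'+\Gamma)$.

\begin{theorem}
For $k$-median and $k$-means with arbitrary ML and CL constraints whose components have at most $q\ge2$ points, there is a deterministic $q^{O(1)}$-approximation running in time $2^{O(q)}\mathrm{poly}(n)$. Under ETH, no finite ratio is possible in time $2^{o(q)}\mathrm{poly}(n)$.
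\end{theorem}

\subsection{Large must-link groups}

For the median, Lemma~\ref{lem:nested} also handles ML groups of any size. Suppose that the points are partitioned into groups, each of which must stay together. The groups are in turn partitioned into CL sets of at most $q$ groups, and the groups of one set need different centers. Again let $\Gamma$ be the optimum.

For a group $g$, put $D_g(v)=\sum_{j\in g}d(j,v)$, and let $c_g\in g$ minimize $D_g$ over $g$. Comparing $c_g$ with the member of $g$ nearest to a facility $i$ gives $D_g(c_g)\le2D_g(i)$. By the triangle inequality,
\[
|g|\,d(c_g,i)\le3D_g(i)\quad\text{and}\quad D_g(i)\le D_g(c_g)+|g|\,d(c_g,i).
\]
For each CL set and each integer $t\ge0$, let $C_t$ consist of the points $c_g$ of its groups with $|g|\ge2^t$. If $C_t$ is nonempty, create $2^t$ copies of it, each with its own color. This chromatic instance has polynomial size and optimum at most $6\Gamma$.

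Let $S$ be a solution to it. For each CL set, Lemma~\ref{lem:nested} gives optimal matchings $\mu_t$ of $C_t$ into $S$ whose images shrink as $t$ grows. Each point of $C_t\setminus C_{t+1}$ starts a path in $\mu_t\triangle\mu_{t+1}$ that ends at a center used by $\mu_t$ but not by $\mu_{t+1}$. Send its group to that center. The centers so chosen are distinct, since the paths for one $t$ are disjoint and the images are nested.

The paths for $t$ have total length at most $2\mat(C_t,S)$, and their groups have fewer than $2^{t+1}$ points each. Hence the total cost is at most $2\Gamma+4\cost(S)$.

\begin{theorem}
Up to constant factors, the $k$-median guarantees of Theorems~\ref{thm:log} and~\ref{thm:small} hold for ML groups of any size together with disjoint CL sets of at most $q$ groups.
\end{theorem}

\section{Further Directions}

The main question left open is whether chromatic $k$-median has a constant approximation with exactly $k$ centers when $q$ is unbounded. Theorem~\ref{thm:log} shows that the whole difficulty lies in removing the last $\varepsilon k$ centers. We know of no super-constant integrality gap for the relaxation in Section~\ref{sec:small}. For $k$-means, it would already be interesting to replace $q^2$ by a power of $\log q$. Finally, we have not tried to optimize the polynomial ratio in Section~\ref{sec:general}, and we do not know whether it must grow with $q$.

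\begin{thebibliography}{99}

\bibitem{ABN07} I.~Abraham, Y.~Bartal, and O.~Neiman. Local embeddings of metric spaces. In {\em Proc. STOC}, 2007.

\bibitem{BJK18} A.~Bhattacharya, R.~Jaiswal, and A.~Kumar. Faster algorithms for the constrained $k$-means problem. {\em Theory of Computing Systems}, 62(1), 2018.

\bibitem{CKR05} G.~C\u{a}linescu, H.~Karloff, and Y.~Rabani. Approximation algorithms for the 0-extension problem. {\em SIAM Journal on Computing}, 34(2), 2005.

\bibitem{CGTS02} M.~Charikar, S.~Guha, \'E.~Tardos, and D.~Shmoys. A constant-factor approximation algorithm for the $k$-median problem. {\em Journal of Computer and System Sciences}, 65(1), 2002.

\bibitem{CKY06} M.~Chrobak, C.~Kenyon, and N.~Young. The reverse greedy algorithm for the metric $k$-median problem. {\em Information Processing Letters}, 97(2), 2006.

\bibitem{DR07} I.~Davidson and S.~Ravi. Intractability and clustering with constraints. In {\em Proc. ICML}, 2007.

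\bibitem{DX12} H.~Ding and J.~Xu. Chromatic clustering in high dimensional space. Preprint, 2012.

\bibitem{DX15} H.~Ding and J.~Xu. A unified framework for clustering constrained data without locality property. In {\em Proc. SODA}, 2015.

\bibitem{FRT04} J.~Fakcharoenphol, S.~Rao, and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. {\em Journal of Computer and System Sciences}, 69(3), 2004.

\bibitem{GJK20} D.~Goyal, R.~Jaiswal, and A.~Kumar. FPT approximation for constrained metric $k$-median/means. In {\em Proc. IPEC}, 2020.

\bibitem{Guo24} L.~Guo, C.~Jia, K.~Liao, Z.~Lu, and M.~Xue. Efficient constrained $k$-center clustering with background knowledge. In {\em Proc. AAAI}, 2024.

\bibitem{HHLLS16} M.~Hajiaghayi, W.~Hu, J.~Li, S.~Li, and B.~Saha. A constant factor approximation algorithm for fault-tolerant $k$-median. {\em ACM Transactions on Algorithms}, 12(3), 2016.

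\bibitem{IPZ01} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? {\em Journal of Computer and System Sciences}, 63(4), 2001.

\bibitem{Jia26} C.~Jia, L.~Guo, K.~Liao, Z.~Lu, C.~Chen, and J.~Xue. Approximation algorithm for constrained $k$-center clustering: A local search approach. arXiv:2601.11883, 2026.

\bibitem{KP93} B.~Kalyanasundaram and K.~Pruhs. Online weighted matching. {\em Journal of Algorithms}, 14(3), 1993.

\bibitem{KMV94} S.~Khuller, S.~Mitchell, and V.~Vazirani. On-line algorithms for weighted bipartite matching and stable marriages. {\em Theoretical Computer Science}, 127(2), 1994.

\bibitem{KPR00} M.~Korupolu, C.~G. Plaxton, and R.~Rajaraman. Analysis of a local search heuristic for facility location problems. {\em Journal of Algorithms}, 37(1), 2000.

\bibitem{LYZ10} J.~Li, K.~Yi, and Q.~Zhang. Clustering with diversity. In {\em Proc. ICALP}, 2010. arXiv:1004.2968.

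\bibitem{Sch03} A.~Schrijver. {\em Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{Sha62} L.~S. Shapley. Complements and substitutes in the optimal assignment problem. {\em Naval Research Logistics Quarterly}, 9(1), 1962.

\bibitem{WC00} K.~Wagstaff and C.~Cardie. Clustering with instance-level constraints. In {\em Proc. ICML}, 2000.

\end{thebibliography}

\end{document}
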